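\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\s}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monomorphism and perpendicular operators]{Reciprocity of the monomorphism and perpendicular operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite acyclic quiver, $A$ a finite-dimensional $k$-algebra, and $T$ an $A$-module such that $D(A_A)$ has a finite $\add(T)$-resolution. K. Song and P. Zhang proved that $\Mon(Q,\lp T)=\lp(kQ\otimes_kT)$. We derive this from one long exact sequence, which describes $\lp(kQ\otimes_kT)$ for every $T$, and one elementary lemma about a single $A$-map. The same two tools give the rest of their result: if $T$ is cotilting, then so is $kQ\otimes_kT$, and the equality determines this cotilting module up to multiplicities.
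\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} A representation of a quiver $Q$ over a $k$-algebra $A$ is monic if, at every vertex, the incoming arrows together form an injective map. X. H. Luo and P. Zhang [LZ] introduced the category $\Mon(Q,A)$ of these representations. For $Q=\bullet\to\bullet$ it is the submodule category, whose study goes back to G. Birkhoff [B]. K. Song and P. Zhang [SZ] defined $\Mon(Q,\mathcal X)$ for any full subcategory $\mathcal X$ of $A$-mod. Their main result is the reciprocity
$$\Mon(Q,\lp T)=\lp(kQ\otimes_kT),$$
valid whenever $D(A_A)$ has a finite $\add(T)$-resolution (Theorem \ref{main1}), together with its refinement for cotilting modules (Theorem \ref{main2}). The purpose of this paper is a simpler proof of both theorems.

\subsection{} The case of a linearly oriented chain is [Z1, Theorem 3.1]. After [SZ], P. Zhang and B. L. Xiong [ZX, Theorem 2.6] extended the reciprocity to acyclic quivers with monomial relations. P. Zhang [Z2, Theorem 3.1] extended it to algebras of finite global dimension in place of $kQ$, using the homological definition of monic modules from [HLXZ]. We do not reprove these extensions.

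Even when specialized to $kQ$, the proofs in [SZ], [ZX] and [Z2] have two stages. First, monic modules are characterized homologically, by $\Mon(Q,A)=\lp(kQ\otimes_kD(A_A))$. Second, the cokernel functors, which are not exact, are shown to preserve projective resolutions of monic modules, and this gives $\Mon(Q,\lp T)=\Mon(Q,A)\cap\lp(kQ\otimes_kT)$.

Neither stage occurs here. Collect all the arrows of a representation $X$ into one $A$-map $\delta\colon X^+\to X$. We show that each side of the reciprocity is described by the condition
$${}_AX\in\lp T\quad\text{and}\quad\Hom_A(\delta,T)\ \text{is surjective}.$$
For the right side this holds for every $T$, and it is read off from a long exact sequence which exists for every $X$, monic or not (Proposition \ref{perp}). For the left side it is a fact about one $A$-map, with no quiver involved (Lemma \ref{onemap}). So we need no property of the monomorphism category beyond its definition, no Tor groups, and no induction on the vertices.

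The cotilting theorem reuses these two tools. Neither the derived category argument of [SZ, Lemma 4.4] and [ZX, Lemma 3.1] nor the theorem on the number of summands of a cotilting module, used in [SZ, 4.4], is required. We assume only basic homological algebra and the fact that $kQ$ is hereditary.

\subsection{} The ingredients have the following precedents. For $Q=\bullet\to\bullet$ and $T=A$, Proposition \ref{perp} is a case of a theorem of B. L. Xiong and P. Zhang [XZ, Theorem 1.1]; see [Z2, Corollary 2.14(1)]. The sequence \eqref{long} is of a known type; compare P. B. Gothen and A. D. King [GK, Theorem 4.1]. The passage between $kQ$ and its simple modules comes from [SZ, Lemma 3.3], and tensor-Hom adjunction is also used in [Z2]. The lifting argument in Lemma \ref{onemap} is standard in the cotilting theory of M. Auslander and I. Reiten [AR, Section 5], where it is also shown that a basic cotilting module is determined by its left perpendicular category. Our contribution is to prove the reciprocity through the condition displayed above. No result of these papers is assumed.

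\section{\bf Preliminaries on monomorphism categories}

\subsection{} Fix a field $k$, a finite-dimensional $k$-algebra $A$, and a finite acyclic quiver $Q=(Q_0,Q_1,s,e)$. Write $\otimes=\otimes_k$, $D=\Hom_k(-,k)$, $B=kQ$ and $\m=B\otimes A$. Modules are finite-dimensional, and are left modules unless stated otherwise.

For a module $T$ over a finite-dimensional algebra, $\add(T)$ consists of the direct summands of the modules $T^t$, and $\lp T$ consists of the modules $M$ with $\Ext^n(M,T)=0$ for all $n\ge1$. A {\it finite $\add(T)$-resolution} of $Y$ is an exact sequence $0\to T_m\to\cdots\to T_0\to Y\to0$ with all $T_j\in\add(T)$. Given one, dimension shifting yields $\Ext^n(M,Y)\cong\Ext^{n+m}(M,T_m)=0$ for $M\in\lp T$ and $n\ge1$. Thus
\begin{equation}\label{shift}
\lp T\subseteq\lp Y\quad\text{if $Y$ has a finite $\add(T)$-resolution.}
\end{equation}

\subsection{} Paths are composed from right to left, and $\varepsilon_i$ is the trivial path at $i$. A $\m$-module $X$ is a vector space with commuting actions of $B$ and $A$. As a representation of $Q$ over $A$, it has the branches $X_i=\varepsilon_iX$, and an arrow $\alpha$ acts as an $A$-map $X_{s(\alpha)}\to X_{e(\alpha)}$. For $i\in Q_0$ put
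$$\delta_i\colon\bigoplus_{e(\alpha)=i}X_{s(\alpha)}\longrightarrow X_i,\qquad(x_\alpha)\longmapsto\sum\alpha x_\alpha.$$

\begin{defn}{\rm([SZ, Definition 2.2])}
For a full subcategory $\mathcal X$ of $A$-{\rm mod}, the full subcategory $\Mon(Q,\mathcal X)$ of $\m$-{\rm mod} consists of those $X$ such that, for every $i\in Q_0$, the map $\delta_i$ is injective and both $X_i$ and $\cok\delta_i$ lie in $\mathcal X$.
\end{defn}

Put $X^+=\bigoplus_{\alpha\in Q_1}X_{s(\alpha)}$ and $\delta=\bigoplus_i\delta_i\colon X^+\to X$. Since $\lp T$ is closed under finite direct sums and direct summands, ${}_AX\in\lp T$ implies $X^+\in\lp T$, and
\begin{equation}\label{mon}
\Mon(Q,\lp T)=\{X\mid{}_AX\in\lp T,\ \ \delta\text{ is injective},\ \ \cok\delta\in\lp T\}.
\end{equation}

\subsection{}\label{radical} Let $J$ be the radical of $B$. It is spanned by the nontrivial paths. Each of these has a unique last arrow, so
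$$\bigoplus_{\alpha\in Q_1}\varepsilon_{s(\alpha)}B\longrightarrow J,\qquad(b_\alpha)\longmapsto\sum\alpha b_\alpha,$$
is an isomorphism of right $B$-modules. Hence $J_B$ is projective, and $\delta\colon X^+\to X$ is identified with the map $J\otimes_BX\to B\otimes_BX$ induced by $J\subseteq B$.

The left $B$-module $S=D(B/J)$ is the direct sum of all the simple $B$-modules. So, for any $A$-module $T$, a composition series of ${}_BB$ gives a finite filtration of $B\otimes T$ with factors in $\add(S\otimes T)$.

\section{\bf Reciprocity}

\subsection{} We begin with the first part of the result of Song and Zhang.

\begin{thm}\label{main1}{\rm([SZ, Theorem 3.1])}
If $T$ is an $A$-module and $D(A_A)$ has a finite $\add(T)$-resolution, then $\Mon(Q,\lp T)=\lp(kQ\otimes T)$.
\end{thm}

\subsection{} The hypothesis on $T$ enters only through the next lemma.

\begin{lem}\label{onemap}
Suppose that $D(A_A)$ has a finite $\add(T)$-resolution, and let $f\colon M\to N$ be an $A$-map with $M,N\in\lp T$. Then $\Hom_A(f,T)$ is surjective if and only if $f$ is injective and $\cok f\in\lp T$.
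\end{lem}

\noindent{\bf Proof.} If $f$ is injective, then $\Ext^1_A(\cok f,T)\cong\cok\Hom_A(f,T)$ and $\Ext^n_A(\cok f,T)=0$ for $n\ge2$. So we only have to show that $f$ is injective when $\Hom_A(f,T)$ is surjective.

Let $p\colon T_0\to D(A_A)$ be the epimorphism in the resolution. By \eqref{shift}, $\Ext^1_A(M,\Ker p)=0$. Hence an embedding $M\to D(A_A)^t$ lifts to an embedding $M\to T_0^t$. The latter factors through $f$, because $\Hom_A(f,T)$ is surjective and $T_0^t\in\add(T)$. Thus $f$ is injective. \s

\subsection{} The right side of the reciprocity can be described with no hypothesis on $T$.

\begin{prop}\label{perp}
Let $T$ be any $A$-module and $X$ a $\m$-module. Then $X\in\lp(B\otimes T)$ if and only if ${}_AX\in\lp T$ and $\Hom_A(\delta,T)$ is surjective.
\end{prop}

\noindent{\bf Proof.} Let $V$ be a projective right $B$-module. Since $DV\otimes T=\Hom_k(V,T)$, tensor-Hom adjunction gives $\Hom_\m(X,DV\otimes T)\cong\Hom_A(V\otimes_BX,T)$, naturally in $X$ and $V$. The functor $V\otimes_B-$ is exact and sends $\m$ to the free $A$-module $V\otimes A$. It therefore preserves projective resolutions, and
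\begin{equation}\label{adj}
\Ext^n_\m(X,DV\otimes T)\cong\Ext^n_A(V\otimes_BX,T)\qquad(n\ge0).
\end{equation}
The inclusion $J\subseteq B$ of right $B$-modules gives the exact sequence $0\to S\otimes T\to DB\otimes T\to DJ\otimes T\to0$. Apply $\Hom_\m(X,-)$ and use \eqref{adj} for $V=B$ and $V=J$. By \ref{radical}, the long exact sequence becomes
\begin{equation}\label{long}
\begin{gathered}
\Hom_A(X,T)\xrightarrow{\Hom_A(\delta,T)}\Hom_A(X^+,T)\longrightarrow\Ext^1_\m(X,S\otimes T)\longrightarrow\Ext^1_A(X,T)\longrightarrow\cdots\\
\cdots\longrightarrow\Ext^{n-1}_A(X^+,T)\longrightarrow\Ext^n_\m(X,S\otimes T)\longrightarrow\Ext^n_A(X,T)\longrightarrow\cdots.
\end{gathered}
\end{equation}

Suppose that $X\in\lp(B\otimes T)$. As $B$ is hereditary, every $B$-module $M$ has a finite projective resolution, so $X\in\lp(M\otimes T)$ by \eqref{shift}. Taking $M=DB$ gives ${}_AX\in\lp T$ by \eqref{adj}. Taking $M=S$ gives the surjectivity of $\Hom_A(\delta,T)$ by \eqref{long}.

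Conversely, suppose that ${}_AX\in\lp T$ and $\Hom_A(\delta,T)$ is surjective. Then $X^+\in\lp T$, and \eqref{long} shows that $X\in\lp(S\otimes T)$. The filtration in \ref{radical} now gives $X\in\lp(B\otimes T)$. \s

\subsection{Proof of Theorem \ref{main1}} By \eqref{mon} and Proposition \ref{perp}, a module $X$ on either side satisfies ${}_AX\in\lp T$, and hence $X^+\in\lp T$. For such $X$, the remaining conditions in \eqref{mon} and in Proposition \ref{perp} are equivalent, by Lemma \ref{onemap} with $f=\delta$. \s

\section{\bf Monomorphism categories and cotilting modules}

\subsection{} An $A$-module $T$ is {\it $r$-cotilting} if ${\rm inj.dim}\,T\le r$, $T\in\lp T$, and $D(A_A)$ has a finite $\add(T)$-resolution. It is {\it cotilting} if it is $r$-cotilting for some $r$. Here is the second part of the result.

\begin{thm}\label{main2}{\rm([SZ, Theorem 4.1])}
If $T$ is an $r$-cotilting $A$-module, then $kQ\otimes T$ is an $(r+1)$-cotilting $\m$-module with $\Mon(Q,\lp T)=\lp(kQ\otimes T)$. Any cotilting $\m$-module $L$ with $\Mon(Q,\lp T)=\lp L$ has the same indecomposable direct summands as $kQ\otimes T$, up to isomorphism and multiplicity.
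\end{thm}

\subsection{Proof of Theorem \ref{main2}} Put $U=B\otimes T$. The equality $\Mon(Q,\lp T)=\lp U$ is Theorem \ref{main1}. We check the three cotilting conditions for $U$.

\vskip5pt

(i) By \eqref{long}, $\Ext^n_\m(X,S\otimes T)=0$ for all $X$ and all $n\ge r+2$. The filtration in \ref{radical} gives ${\rm inj.dim}\,U\le r+1$.

\vskip5pt

(ii) The $A$-module $U$ is a direct sum of copies of $T$, so it lies in $\lp T$. The map $\delta$ of $U$ is the inclusion $J\otimes T\to B\otimes T$, which splits over $A$ because $J\subseteq B$ splits over $k$. Hence $U\in\lp U$ by Proposition \ref{perp}.

\vskip5pt

(iii) Take a finite projective resolution $P_\bullet\to D(B_B)$ and a finite $\add(T)$-resolution $T_\bullet\to D(A_A)$. The total complex of $P_\bullet\otimes T_\bullet$ is bounded and has its terms in $\add(U)$. By the K\"unneth formula over the field $k$, it is a resolution of $D(B_B)\otimes D(A_A)\cong D(\m_\m)$.

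\vskip5pt

Finally, let $L$ be a cotilting $\m$-module with $\lp L=\lp U$. Let $f\colon L\to U^t$ be a map whose components form a $k$-basis of $\Hom_\m(L,U)$. Then $\Hom_\m(f,U)$ is surjective, and $L,U^t\in\lp U$. By Lemma \ref{onemap}, applied to $\m$ and $U$, the map $f$ is injective and $\cok f\in\lp U=\lp L$. So $\Ext^1_\m(\cok f,L)=0$, the map $f$ splits, and $L\in\add(U)$. Exchanging $L$ and $U$ gives $U\in\add(L)$, and the Krull-Schmidt theorem finishes the proof. \s

\end{document}
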